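\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}

\title{Optimal partial time functions in spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monclair proved that every spacetime carries a continuous function that is non decreasing along causal curves and increasing outside the chain recurrent set. We replace this set by the smallest possible one, in each regularity class from $C^0$ to $C^\infty$, with a function that is smooth and has timelike gradient on its complement. In the continuous class we also obtain level sets of class $C^{1,1}$, away from the region where every such function has plateaus. Examples show that no two regularity classes give the same set, and that $C^{1,1}$ cannot be replaced by $C^2$.
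\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper deals with the Lorentzian version of a problem from dynamical systems: finding a Lyapunov function that is strictly monotone on as large a set as possible.

Time functions exist only on stably causal spacetimes \cite{hawking,BeSa}. On any spacetime $(M,g)$, one can still consider \textbf{causal functions}, i.e.\ continuous functions that are non decreasing along future directed causal curves. A causal function $f$ is \textbf{strict} at $p$ if $f(q)>f(p)$ for all $q\in J^+(p)\setminus\{p\}$. It is an \textbf{$E$-time function} if it is strict at all points of $E\subset M$.

Adapting Conley's theory, Monclair \cite[Theorem 1.1]{Mo} proved that there is always an $M\setminus R(g)$-time function, where $R(g)$ is the chain recurrent set (Definition \ref{def_chain}). Bernard and Suhr \cite{BS1} then constructed, for general closed cone fields, a smooth causal function whose gradient is timelike outside the stably recurrent set and vanishes on it. Their set is optimal among functions whose gradient is everywhere timelike or zero. It is not optimal among causal functions: in an example of \cite{BS2} it is the whole manifold, while a coordinate function is strict outside a surface.

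Our goal is to find the smallest exceptional set, and the best regularity that goes with it. Let $K^+$ be the smallest closed transitive relation containing $J^+$ \cite{SW}. Two points are in the same \textbf{class} if they are related by $K^+$ in both directions. We write $R_K(g)$ for the union of the classes with more than one point, and $V(g)$ for the closure of the union of the interiors of the classes. We will see that $V(g)\subset R_K(g)\subset R(g)$, and that $R_K(g)$ is closed.

\begin{theo}\label{main}
Every spacetime $(M,g)$ has a causal function $\tau$ such that:
\begin{enumerate}
\item On $M\setminus R_K(g)$, $\tau$ is smooth and has timelike gradient.
\item On $M\setminus V(g)$, $\tau$ increases along timelike curves, and its level sets are hypersurfaces of class $C^{1,1}$, with locally uniform bounds.
\end{enumerate}
Both open sets are the largest possible: no causal function is strict at a point of $R_K(g)$, and every causal function is locally constant on a dense subset of $V(g)$.
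\end{theo}

The existence of a merely continuous function that is strict outside $R_K(g)$ follows from theorems of Auslander \cite{aus} and Levin \cite{levin}; the latter was brought into causality theory by Minguzzi \cite{Mi}. The new content is the regularity in (1) and (2). The smoothing theorem of \cite{BS2} does not give it. That theorem requires a dense set of values taken only at strict points, and in the examples of Theorem \ref{hierarchy} no non constant causal function has such a set.

Point (2) applies on all of $M$ if there is a semi-time function, i.e.\ a continuous function that increases along timelike curves. So a spacetime with a semi-time function has one whose level sets are all $C^{1,1}$.

\subsection{Partial time functions of a given regularity}
An \textbf{index} is either a number $r\in[0,\infty]$ or a symbol $k^-$, where $k\ge1$ is an integer. For $r=k+\alpha$ with $0<\alpha<1$ we write $C^r=C^{k,\alpha}$, and we set $C^{k^-}=C^{k-1,1}$. All these conditions are local. Indices are ordered so that $C^s\subset C^r$ when $r\le s$. A function is \textbf{temporal} on an open set if it is smooth there and its differential is positive on future directed causal vectors.

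\begin{theo}\label{all_classes}
For every spacetime $(M,g)$ and every index $r$, there is a closed set $R_r(g)\subset M$ with the following properties.
\begin{enumerate}
\item There is a $C^r$ causal function that is temporal on $M\setminus R_r(g)$, and that is constant along a causal curve only if all $C^r$ causal functions are. Every $C^r$ causal function is a uniform limit of such functions.
\item Each point of $R_r(g)$ lies on a causal curve in $R_r(g)$, inextendible in both directions, along which all $C^r$ causal functions are constant.
\end{enumerate}
Moreover, $R_K(g)=R_0(g)\subset R_r(g)\subset R_s(g)\subset R_\infty(g)\subset R(g)$ for $r\le s$.
\end{theo}

In particular, \emph{an $E$-time function of class $C^r$ exists if and only if $E\cap R_r(g)=\emptyset$.}

\subsection{Continuous vs smooth causal functions}
One would like the function of Theorem \ref{main} to be smooth on all of $M$. For continuous flows, Fathi and Pageault \cite{FP2} found obstructions to smoothing Lyapunov functions. We show that, even for smooth Lorentzian metrics, any gain of regularity can cost the whole manifold.

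\begin{theo}\label{hierarchy}
For every $n\ge2$ and every index $r$, there is a spacetime of dimension $n$ such that $R_r(g)\ne M$, $R(g)=M$, and all causal functions of class $C^s$ with $s>r$ are constant. If $n\ge3$, it can be chosen causal and diffeomorphic to $\R^n$, with $R_0(g)=R_r(g)$ equal to the union of two parallel planes.
\end{theo}

On these spacetimes, the theorems of \cite{Mo} and \cite{BS1} only provide constants. The regularity of the level sets is sharp as well.

\begin{prop}\label{not_C2}
For every $n\ge3$, there is a real analytic spacetime of dimension $n$ with $V(g)=\emptyset$, on which every semi-time function has a level set that is not $C^2$.
\end{prop}

\subsection{Chains and cycles in spacetimes}
Fix a complete Riemannian metric $h$, with distance $d$ and length $\ell$. Let $\PP(M)$ be the set of positive continuous functions on $M$.

\begin{defi}[\cite{Mo}]\label{def_chain}
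A point $p$ belongs to $R(g)$ if, for all $\e\in\PP(M)$ and $T>0$, there are causal curves $\gamma_1,\dots,\gamma_k:[0,1]\to M$ of length at least $T$ with
\begin{enumerate}
\item $d(p,\gamma_1(0))\le\e(p)$,
\item $d(\gamma_i(1),\gamma_{i+1}(0))\le\e(\gamma_i(1))$ for $i<k$,
\item $d(\gamma_k(1),p)\le\e(p)$.
\end{enumerate}
\end{defi}

The sets $R_r(g)$ can also be read from almost closed curves. Call a causal curve a \textbf{$p$-curve} if it starts at $p$ and has length at least $1$.

\begin{theo}\label{chains}
Let $p\in M$.
\begin{enumerate}
\item Assume that $C^r=C^{0,\alpha}$ with $0<\alpha\le1$. Then $p\in R_r(g)$ if and only if, for all $\e\in\PP(M)$, there are causal curves $\gamma_1,\dots,\gamma_k$ such that $\gamma_1$ is a $p$-curve and, with $\gamma_{k+1}=\gamma_1$,
\[\sum_{i=1}^k\Big(\frac{d(\gamma_i(1),\gamma_{i+1}(0))}{\e(\gamma_i(1))}\Big)^\alpha\le1.\]
\item Let $r$ be any index. Then $p\in R_r(g)$ if and only if, for every convex set $B\subset C^r(M)$ that is compact for pointwise convergence, there are finitely many causal curves $\gamma_i$ and weights $w_i>0$ such that the $p$-curves have total weight $1$ and
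\[\sum_i w_i\big(f(\gamma_i(1))-f(\gamma_i(0))\big)<1\quad\text{for all }f\in B.\]
\end{enumerate}
\end{theo}

For $\alpha=1$, point (1) is the analogue of the link between Lipschitz Lyapunov functions and strong chain recurrence \cite{FP1,BF}. Point (2) asks for weighted curves whose boundary is small against $C^r$ test functions, in the spirit of Sullivan's structure cycles \cite{sullivan}.

\subsection{Overview}
Section \ref{sec:causality} collects the facts from causality theory that we need. The sets $R_r(g)$ are constructed in section \ref{sec:construction}, and compared with recurrent sets in section \ref{sec:recurrence}. Theorem \ref{main} is proved in section \ref{sec:levels}, and the examples are in section \ref{sec:examples}.

\section{Causality and causal functions}\label{sec:causality}

A \textbf{spacetime} is a smooth connected time oriented Lorentzian manifold of dimension $n\ge2$. Causal vectors are non zero and future directed. A \textbf{causal curve} is a locally Lipschitz curve whose derivative is almost everywhere causal or zero, so constant curves are allowed. The following facts are standard (see \cite{MiLR}).
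\begin{itemize}
\item The relation $I^+$ is open, and $I^+(p)\subset J^+(p)\subset\overline{I^+(p)}$.
\item The endpoints of a non constant causal curve can be joined by a timelike curve, unless the curve is a reparametrised null geodesic.
\item Causal curves of bounded length starting in a compact set have, after reparametrisation, a subsequence converging to a causal curve.
\item In a convex normal neighbourhood $O$, we have $q\in J^+_O(p)$ if and only if $\exp_p^{-1}q$ is causal or zero. Hence $J_O^+$ is closed.
\end{itemize}

\begin{theo}[Auslander, Levin; see {\cite[Theorem 3 and Lemma 4]{Mi}}]\label{AL}
We have $(p,q)\in K^+$ if and only if $f(p)\le f(q)$ for all causal functions $f$.
\end{theo}

So two points are in the same class exactly when no causal function separates them.

As in \cite{CGM}, a function $f$ is \textbf{anti-Lipschitz} on an open set $U$ if each point of $U$ has a neighbourhood in which all causal curves satisfy $f(\gamma(1))-f(\gamma(0))\ge m\ell(\gamma)$, for some $m>0$. Temporal functions are anti-Lipschitz. A causal function that is anti-Lipschitz on $U$ increases along every non constant causal curve meeting $U$.

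\begin{lemme}\label{gluing}
Let $f$ be causal, and let $\tau$ be continuous and equal to $f$ on a closed set $Z$. If $\tau$ is non decreasing along causal curves in $M\setminus Z$, then $\tau$ is causal.
\end{lemme}

\begin{proof}
Let $\gamma$ be a causal curve meeting $Z$, for the first time at $a$ and for the last time at $b$. Then $\tau(\gamma(0))\le\tau(\gamma(a))=f(\gamma(a))\le f(\gamma(b))=\tau(\gamma(b))\le\tau(\gamma(1))$.
\end{proof}

\section{Construction of an $M\setminus R_r(g)$-time function}\label{sec:construction}

\subsection{From strict to temporal}
We start with a local result. The function $u$ in its proof is the building block of Bernal and S\'anchez \cite{BeSa}.

\begin{lemme}\label{local}
If a $C^r$ causal function $f$ is strict at $p$, then some $C^r$ causal function is temporal near $p$. The same holds if $f<f(p)$ on $J^-(p)\setminus\{p\}$.
\end{lemme}

\begin{proof}
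Let $O$ be a convex normal neighbourhood of $p$, and $D\subset O$ a compact neighbourhood of $p$. There is $a>0$ such that $f\ge f(p)+3a$ on the compact set $J^+_O(p)\cap\partial D$. Since $J_O^+$ is closed, we can choose $p'\in I_O^-(p)$ such that $f>f(p)+2a$ on $J^+_O(p')\cap\partial D$.

For $x\in I^+_O(p')$, set $u(x)=e^{1/g(\xi,\xi)}$ where $\xi=\exp_{p'}^{-1}x$, and set $u=0$ elsewhere in $O$. Then $u:O\to[0,1]$ is smooth. By the Gauss Lemma it is temporal on $I^+_O(p')$, and its differential vanishes elsewhere.

Let $\sigma=\chi\circ f$, where $\chi$ is smooth, non decreasing, equal to $0$ below $f(p)+a$ and to $1$ above $f(p)+2a$. Near each point of $\partial D$, either $\sigma=1$ or $u=0$. Hence the function equal to $1-(1-\sigma)(1-u)$ on $D$ and to $\sigma$ outside $D$ is of class $C^r$. It is locally causal, hence causal, and it equals $u$ near $p$. The last statement follows by reversing time.
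\end{proof}

\subsection{Smoothing on an open set}
We now smooth an anti-Lipschitz function on an open set, without losing regularity at the boundary of this set. For locally Lipschitz time functions, smoothing by convolution was carried out in \cite{CGM}. Friedrichs' commutator estimate allows us to start from a continuous function.

\begin{lemme}\label{mollify}
Let $f$ be a $C^r$ causal function that is anti-Lipschitz on an open set $U$. There are smooth functions $f_j$ on $M$, bounded in $C^r$ and converging to $f$ in $C^k$ for all integers $k\le r$ (on compact sets), with the following property. For every compact set $L\subset U$ there is $m>0$ such that, for large $j$, $df_j(v)\ge m|v|$ for all causal vectors $v$ over $L$.
\end{lemme}

\begin{proof}
Work first in a chart, near a point of $U$. Using a $g$-orthonormal frame, we can extend each unit causal vector to a smooth unit causal field $X$, with a uniform $C^1$ bound. We have $Xf\ge m$ in the sense of distributions, for some $m>0$ independent of $X$. If $\rho_\eta$ is a standard mollifier, the value of $X(f*\rho_\eta)-(Xf)*\rho_\eta$ at $x$ is
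\[\int (f(y)-f(x))\Big[(X(x)-X(y))\cdot\nabla\rho_\eta(x-y)+\operatorname{div}X(y)\,\rho_\eta(x-y)\Big]dy,\]
because the bracket has integral zero. The $L^1$ norm of the bracket is at most $C\|X\|_{C^1}$, so this expression tends to $0$ with $\eta$, uniformly in $x$ and $X$. Thus $d(f*\rho_\eta)(v)\ge m|v|/2$ near the point, for small $\eta$.

Now let $(\chi_a)$ be a partition of unity with compact supports in the charts of a locally finite atlas. Set $f_j=\sum_a\chi_a\,(f*\rho_{\eta_a/j})$, with $\eta_a$ small enough for this to be defined. The bounds and the convergence are classical. Finally,
\[df_j=\sum_a\chi_a\,d(f*\rho_{\eta_a/j})+\sum_a(f*\rho_{\eta_a/j}-f)\,d\chi_a,\]
and the second sum tends to $0$ on compact sets.
\end{proof}

\begin{prop}\label{smoothing}
Let $f$ and $U$ be as in Lemma \ref{mollify}, and let $a>0$. There is a $C^r$ causal function $\tau$ that is temporal on $U$, equal to $f$ outside $U$, and such that $|\tau-f|\le a$.
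\end{prop}

\begin{proof}
If $r=\infty$, take $\tau=f$. Otherwise, let $k$ be the largest integer with $k\le r$. Choose a partition of unity $(\theta_i)_{i\ge1}$ on $U$ whose supports $L_i$ are compact and satisfy $L_i\cap L_{i'}=\emptyset$ for $|i-i'|\ge2$. Set
\[w_i=\theta_i(f_{j_i}-f),\qquad \tau=f+\sum_i w_i.\]
If the $j_i$ are large enough, the series converges in $C^k(M)$ and $|\tau-f|\le a$. On $U$, the function $\tau=\sum\theta_if_{j_i}$ is smooth, and
\[d\tau=\sum\theta_i\,df_{j_i}+\sum(f_{j_i}-f)\,d\theta_i.\]
On unit causal vectors over $L_i$, the first sum has a positive lower bound that does not depend on the (large) indices $j_{i-1},j_i,j_{i+1}$. So $\tau$ is temporal on $U$ if the $j_i$ are large enough, and it is causal by Lemma \ref{gluing}.

It remains to check the H\"older condition when $C^r=C^{k,\alpha}$. Fix a locally finite family of compact coordinate balls $Q$ whose interiors cover $M$. On $Q$, the H\"older seminorms $[D^k(f_j-f)]_\alpha$ are bounded by a constant $C_Q$. Since $f_j\to f$ in $C^k$ and $0\le\theta_i\le1$, the Leibniz rule gives $\limsup_j[D^k(\theta_i(f_j-f))]_\alpha\le C_Q$. Each $L_i$ meets finitely many balls, so we can also require $[D^kw_i]_\alpha\le C_Q+1$ on every $Q$. A point lies in at most two sets $L_i$, hence $[D^k(\tau-f)]_\alpha\le4(C_Q+1)$ on $Q$.
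\end{proof}

\subsection{The optimal set}
Define $R_r(g)$ as the set of points near which no $C^r$ causal function is temporal. It is closed, and it increases with $r$.

\begin{proof}[Proof of Theorem \ref{all_classes}, points (1) and (2)]
By the Lindel\"of property, there are countably many $C^r$ causal functions $F_i$ such that one of them is temporal near any given point outside $R_r(g)$. Enlarge this list so that it is dense, for locally uniform convergence, in the set of $C^r$ causal functions. Since $C^r(M)$ is a Fr\'echet space, there are $a_i>0$ such that $f=\sum a_i\arctan F_i$ converges in $C^r(M)$ and $|f|\le1$.

The function $f$ is causal, and anti-Lipschitz on $M\setminus R_r(g)$. If it is constant along a causal curve, then so is each $F_i$, hence so is every $C^r$ causal function.

Let $F$ be a $C^r$ causal function and $a>0$. Proposition \ref{smoothing}, applied to $F+af$, gives a function $\tau$ that is temporal outside $R_r(g)$ and satisfies $|\tau-F|\le2a$. A non constant causal curve along which $\tau$ is constant lies in $R_r(g)$, where $\tau=F+af$. So $f$ is constant along it. This proves (1).

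Let $p\in R_r(g)$. By Lemma \ref{local}, $f$ is constant along some non constant causal curve starting at $p$. Any such curve lies in $R_r(g)$. Parametrise these curves by arc length, and choose a maximal one by Zorn's Lemma. If its length were finite, it would have an endpoint in $R_r(g)$, from which it could be extended. So its length is infinite. The same argument in the past proves (2).
\end{proof}

\section{Chain recurrence and the sets $R_r(g)$}\label{sec:recurrence}

The next two propositions complete the proof of Theorem \ref{all_classes}.

\begin{prop}\label{R0}
We have $R_0(g)=R_K(g)$.
\end{prop}

\begin{proof}
If $p\in R_0(g)$, point (2) gives $q\ne p$ that no causal function separates from $p$, so $p\in R_K(g)$ by Theorem \ref{AL}. If $p\notin R_0(g)$, let $\tau$ be causal and temporal near $p$, and let $q\ne p$. Adding to $\tau$ a small bump, which is positive at $p$ and vanishes at $q$, gives another causal function. One of these two functions separates $p$ from $q$.
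\end{proof}

The following proof starts from the pre attractor that Monclair attaches to a point outside $R(g)$.

\begin{prop}\label{Rg}
If $p\notin R(g)$, there is a smooth causal function that is locally constant near $R_0(g)$, vanishes at $p$, and equals $1$ at the end of all long enough causal curves starting at $p$. Hence $R_\infty(g)\subset R(g)$.
\end{prop}

\begin{proof}
Take $\e$ and $T$ for which the condition of Definition \ref{def_chain} fails. Let $A$ be the set of endpoints $\gamma_k(1)$ of sequences of causal curves of length at least $T$ satisfying (1) and (2) of this definition. Then $p\notin\overline A$. Let $O$ be the union of the open balls $B(x,\e(x))$ for $x\in A\cup\{p\}$. It contains $\overline A$, and every causal curve of length at least $T$ that starts in $O$ ends in $A$.

Choose a continuous function $\psi:M\to[0,1]$, equal to $1$ on $\overline A$ and to $0$ on $\{p\}\cup(M\setminus O)$. Set
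\[\p(x)=\inf_{J^+(x)}\psi=\inf_{I^+(x)}\psi.\]
This function is non decreasing along causal curves, and upper semi continuous because $I^+$ is open. The first infimum is unchanged if we only use curves of length at most $T$, so $\p$ is lower semi continuous by compactness of such curves. Thus $\p$ is causal.

We have $\p(p)=0$. If $x=p$ or $\p(x)>0$, then $x\in O$, so $\p=1$ at the end of every causal curve of length at least $T$ starting at $x$. By point (2) of Theorem \ref{all_classes}, $\p$ only takes the values $0$ and $1$ on $R_0(g)$.

By point (1), there is a causal function $\tau$, temporal outside $R_0(g)$, with $|\tau-\p|<1/4$. Let $\chi$ be smooth, non decreasing, equal to $0$ below $1/3$ and to $1$ above $2/3$. Then $\chi\circ\tau$ has the required properties, and point (2) for $r=\infty$ gives $p\notin R_\infty(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chains}]
Write $\Delta_\gamma f=f(\gamma(1))-f(\gamma(0))$. By Theorem \ref{all_classes}, $p\notin R_r(g)$ if and only if some $C^r$ causal function $f$ satisfies $\Delta_\gamma f\ge1$ for all $p$-curves $\gamma$.

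(1) Set $c(x,y)=(d(x,y)/\e(x))^\alpha$. Given such a function $f$, we can choose $\e$ so that $|f(x)-f(y)|\le c(x,y)/2$ whenever $c(x,y)\le1$. Curves as in the statement would give
\[1\le\sum\Delta_{\gamma_i}f=\sum\big(f(\gamma_i(1))-f(\gamma_{i+1}(0))\big)\le1/2.\]
Conversely, assume that there are no such curves for some $\e$. Let $f(x)$ be the infimum of $\sum_{i<k}c(\gamma_i(1),\gamma_{i+1}(0))$ over finite sequences of causal curves with $\gamma_1(0)=x$ and $\gamma_k(1)=p$. It is non decreasing along causal curves, and $f(x)\le c(x,y)+f(y)$ shows that it is of class $C^r$. We have $f(p)=0$, and $f\ge1$ at the end of each $p$-curve.

(2) If $p\notin R_r(g)$, the condition fails for $B=\{f\}$. Conversely, assume that it fails for some $B$. Set $b(\gamma)=1$ for $p$-curves and $b(\gamma)=0$ for other causal curves. Let $\gamma_1,\dots,\gamma_k$ be causal curves, including a $p$-curve, and consider the compact convex set
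\[C=\big\{(\Delta_{\gamma_i}f-b(\gamma_i))_{i}\;:\;f\in B\big\}\subset\R^k.\]
By assumption, no linear form with positive coefficients is negative on $C$. By the separation theorem, $C$ meets $[0,\infty[^k$. By compactness of $B$, some $f\in B$ satisfies $\Delta_\gamma f\ge b(\gamma)$ for all causal curves $\gamma$. Hence $p\notin R_r(g)$.
\end{proof}

\section{Regularity of the level sets}\label{sec:levels}

Let $f_0$ be a function given by point (1) of Theorem \ref{all_classes} for $r=0$. Since $R_K(g)=R_0(g)$ is closed, it contains $V(g)$. We set
\[N=M\setminus V(g),\qquad U=M\setminus R_0(g),\qquad Z=N\setminus U.\]
If $f_0$ is constant along a timelike curve from $p$ to $q$, then so are all causal functions, and the open set $I^+(p)\cap I^-(q)$ lies in one class. Therefore $f_0$ increases along timelike curves in $N$.

We will regularise the level sets by taking a maximum and then a minimum. This idea is due to Lasry and Lions \cite{LL}, and Bernard \cite{Be} used it to produce $C^{1,1}$ subsolutions of Hamilton--Jacobi equations. Metsch \cite{Me} has a version for the Lorentzian action in globally hyperbolic spacetimes. Here the Lorentzian distance may be infinite and the level sets may be null, so we use reachable sets instead.

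\subsection{Causal curves as trajectories}
We describe the light cones by a navigation problem with a strong wind (compare \cite{CJS}).

\begin{lemme}\label{scale}
For every small $\eta>0$, there are a complete Riemannian metric $\hat h$ and a vector field $W$ on $N$ such that:
\begin{enumerate}
\item $|W|_{\hat h}=\sqrt2$, and the causal vectors are those making an angle of at most $\pi/4$ with $W$.
\item Each $x\in N$ is the centre of a \textbf{standard chart}: a chart onto the ball of radius $10^3$, in which $(\hat h,W)$ is $\eta$-close in $C^6$ to the Euclidean metric and the constant field $\sqrt2e_0$, and on which $|f_0-f_0(x)|\le d(x,V(g))$.
\end{enumerate}
\end{lemme}

\begin{proof}
A Wick rotation along a timelike field gives a pair $(h_0,W_0)$ satisfying (1). So does $(\lambda^{-2}h_0,\lambda W_0)$, for any smooth $\lambda>0$. Use the charts $\xi\mapsto\exp_x^{h_0}(\lambda(x)\xi)$, in an orthonormal frame whose first vector $e_0$ is along $W_0(x)$. In such a chart, $(\lambda(x)^{-2}h_0,\lambda(x)W_0)$ tends to the constant pair as $\lambda(x)\to0$, locally uniformly in $x$. The ratio $\lambda/\lambda(x)$ is $C^6$-close to $1$ if the derivatives of $\lambda$ up to order $6$ are small. So (2) holds when $\lambda$ is small in the fine $C^6$ topology. We can take $\lambda=\sum a_i\theta_i$, with $(\theta_i)$ a partition of unity and $a_i>0$ small. Completeness follows from (2).
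\end{proof}

We set $\delta=1/250$, and take $\eta$ small enough in terms of $n$. Lengths in $N$ now refer to $\hat h$.

A \textbf{trajectory} is a Lipschitz curve with $|\dot\gamma-W|_{\hat h}\le1$. Trajectories are causal and have speed in $[\sqrt2-1,\sqrt2+1]$. Conversely, causal curves of unit speed are trajectories. Let $B_s^+(x)$ be the set of points reached from $x$ by trajectories of duration $s$, and let $B_s^-(x)=\{y:x\in B_s^+(y)\}$.

For $x\in Z$, consider the curve through $x$ given by point (2) of Theorem \ref{all_classes}. Its maximal arc through $x$ in $N$ has no endpoint in $N$. Parametrising it by arc length gives a trajectory $\gamma_x:\R\to Z$, with $\gamma_x(0)=x$, along which $f_0$ is constant.

\begin{lemme}\label{balls}
Let $s\in\{\delta,1\}$. In a standard chart and for $|x|\le100$, we have $B_s^\pm(x)=\{\Psi_s^\pm(x,b):|b|\le1\}$, where $\Psi_s^\pm$ is smooth and $C^3$-close to $(x,b)\mapsto x\pm\sqrt2se_0+sb$. The error tends to $0$ with $\eta$.
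\end{lemme}

\begin{proof}
The graphs of trajectories are the causal curves, parametrised by $s$, of the Lorentzian metric
\[G=-ds^2+\hat h(dx-Wds,dx-Wds)\]
on $\R\times N$. In the chart, $G$ is $C^6$-close to a constant metric, so its exponential map is $C^5$-close to the flat one on the bounded region that we use. Hence $y\in B_s^+(x)$ if and only if $\Phi_s(x,y)\le0$, where $\Phi_s(x,y)=G(\xi,\xi)$ and $\xi=\exp^{-1}_{(0,x)}(s,y)$. The function $\Phi_s$ is $C^4$-close to $|y-x-\sqrt2se_0|^2-s^2$. We conclude by the implicit function theorem.
\end{proof}

In particular, $B_s^\pm(x)$ is convex, and it is a union of Euclidean balls of radius $s/2$.

\subsection{Two operators on causal functions}
Call a causal function on $N$ \textbf{admissible} if it equals $f_0$ on $Z$, and is locally Lipschitz and anti-Lipschitz on $U$. Such a function increases along timelike curves in $N$: a timelike curve along which it is constant must lie in $Z$, where it equals $f_0$. Set
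\[\TT^-f(x)=\max_{B_1^-(x)}f,\qquad \TT^+f(x)=\min_{B_\delta^+(x)}f.\]

\begin{lemme}\label{admissible}
If $f$ is admissible, then so are $\TT^-f$ and $\TT^+f$.
\end{lemme}

\begin{proof}
We treat $\TT^-f$; the other case is obtained by reversing time. It is continuous by Lemma \ref{balls}. We have $\TT^-f\le f$, with equality at $x\in Z$ because $\gamma_x(-1)\in B_1^-(x)$.

Let $x'\in B_s^+(x)$, and let $y\in B^-_1(x)$ be a maximiser for $x$. Follow a trajectory of duration $1+s$ from $y$ to $x'$, and let $y'$ be its point at time $s$. Then $y'\in B_1^-(x')$, so
\begin{equation}\label{shift}
\TT^-f(x')-\TT^-f(x)\ge f(y')-f(y)\ge0.
\end{equation}
Thus $\TT^-f$ is causal.

We claim that if $x\in U$, then no $y\in Z\cap B_1^-(x)$ is a maximiser. Since $f$ is constant along $\gamma_y$, this curve is an inextendible null geodesic of $N$, up to parametrisation. Follow it from $\gamma_y(-10)$ to $y$, then follow a trajectory to $x$. The result is not a null geodesic, because $x\notin Z$. So there is a timelike curve in $N$ from $\gamma_y(-10)$ to $x$. Its length exceeds $1$, as the first coordinates of its endpoints differ by more than $6$ in the standard chart at $y$. It therefore contains a point $y'\in B_1^-(x)$ with $f(y')>f(\gamma_y(-10))=f(y)$. This proves the claim.

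By compactness, the maximisers for points near $x\in U$ stay in a compact subset of $U$. Lemma \ref{balls} then shows that $\TT^-f$ is Lipschitz near $x$. In \eqref{shift}, the arc from $y$ to $y'$ has length at least $(\sqrt2-1)s$, so $\TT^-f$ is also anti-Lipschitz near $x$.
\end{proof}

Write points of a standard chart as $(t,w)\in\R\times\R^{n-1}$. Non zero vectors with $t\ge2|w|$ are timelike. Hence, if $f$ is admissible and the level $\{f=c\}$ meets the ball of radius $10$, then its part in the cylinder $\{|t|\le100,\ |w|\le20\}$ is the graph of a $2$-Lipschitz function $u(w)$, and $f>c$ above this graph.

We will use two classical facts (see \cite[Chapter 3]{CS}). If a continuous function $u$ on a convex set is touched from above at each point by a $C^2$ function with Hessian at most $\kappa$, then $u-\kappa|w|^2/2$ is concave. If this holds for both $u$ and $-u$, then $u$ is $C^{1,1}$, with a bound depending on $\kappa$.

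A Euclidean ball of radius $\varrho$ that lies in $\{f\ge c\}$ and contains a point of the graph touches the graph with slope at most $2$. Its Hessian there is at most $5^{3/2}/\varrho<12/\varrho$.

\begin{prop}\label{LasryLions}
The level sets of $f=\TT^+\TT^-f_0$ are $C^{1,1}$ graphs near the centre of each standard chart, with a bound depending only on $n$.
\end{prop}

\begin{proof}
Let $f_1=\TT^-f_0$. If $f_1(z)=c$ and $y$ is a maximiser for $z$, then $z\in B_1^+(y)\subset\{f_1\ge c\}$. So each level set of $f_1$ is touched from above, at every point, by a ball of radius $1/2$. Hence $u-12|w|^2$ is concave for the corresponding functions $u$.

Let $|x|\le6$ and $c=f(x)$, and choose $z\in B^+_\delta(x)$ with $f_1(z)=c$. Then $x\in B_\delta^-(z)\subset\{f\le c\}$, so $\{f=c\}$ is touched from below at $x$ by a ball of radius $\delta/2$.

The set $B_\delta^+(x)$ lies above the graph $\{f_1=c\}$ and touches it at $z$. Its tangent hyperplane at $z$ thus defines a supergradient of $u$. By concavity of $u-12|w|^2$, the graph lies below the paraboloid of Hessian $24$ tangent to this hyperplane at $z$. Let $D$ be the Euclidean ball of radius $10\delta=1/25$ that is tangent to $B_\delta^+(x)$ at $z$, on the same side. It lies above the paraboloid, so $D\subset\{f_1\ge c\}$. Moreover $B_\delta^+(x)\subset D$, since the principal curvatures of $\partial B^+_\delta(x)$ are close to $1/\delta$.

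Let $o$ be the centre of $D$, and set
\[\psi(x')=\max_{|b|\le1}|\Psi_\delta^+(x',b)-o|\qquad\text{for }|x'-x|\le\delta.\]
Then $\psi(x)=10\delta$, and $\{\psi\le10\delta\}\subset\{f\ge c\}$. The point $x'+\sqrt2\delta e_0$ is at a distance between $7\delta$ and $11\delta$ from $o$. So, in the flat model, the maximum is attained at a single point of the sphere $|b|=1$ and is non degenerate. By Lemma \ref{balls} and the implicit function theorem, $\psi$ is $C^2$-close to $x'\mapsto|x'+\sqrt2\delta e_0-o|+\delta$. It follows that $\{\psi\le10\delta\}$ contains a ball of radius $\delta/2$ through $x$. The level set $\{f=c\}$ is therefore touched at $x$ from both sides by such balls, which concludes the proof.
\end{proof}

\subsection{Recovering smoothness outside $R_0(g)$}
A convolution of $f$ could destroy the curvature bounds. We smooth instead the time needed to reach a given level.

\begin{proof}[Proof of Theorem \ref{main}]
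Let $f=\TT^+\TT^-f_0$, which is admissible. Its level sets are spacelike in $U$. Indeed, $f$ is Lipschitz there, so it would grow by $o(t)$ along a causal curve tangent to a level set, which contradicts the anti-Lipschitz property.

\smallskip
\noindent\textbf{First step:} The function $\sigma$.

Let $\p^t$ be the flow of $W$. For a small enough positive continuous function $e$ on $U$, with $e\le d(\cdot,R_0(g))$, the equation $f(\p^{-\sigma}(x))=c$ defines a small continuous function $\sigma(x,c)$ on
\[\Omega=\{(x,c)\in U\times\R:|c-f(x)|<e(x)\}.\]
Since $f$ is locally Lipschitz and anti-Lipschitz on $U$, the function $\sigma$ is locally Lipschitz in $c$, and $\partial_c\sigma$ is locally bounded above by negative constants. We have $d_x\sigma(W)=1$.

By Proposition \ref{LasryLions} and the implicit function theorem, $\sigma(\cdot,c)$ is $C^{1,1}$, with a bound depending only on $n$. This bound and the continuity of $\sigma$ imply that $d_x\sigma$ is continuous on $\Omega$. It is positive on causal vectors when $c=f(x)$. After decreasing $e$, this holds on all of $\Omega$.

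\smallskip
\noindent\textbf{Second step:} Construction of $\tau$.

Set $\tilde\sigma=\sum\theta_i\sigma_i$, where $(\theta_i)$ is a partition of unity on $\Omega$ with small compact supports, and $\sigma_i$ is a mollification of $\sigma$ in the product of a standard chart with $\R$. Mollification preserves the bound on second derivatives in $x$, and the local negative upper bounds for $\partial_c\sigma$. We can make $\sigma_i-\sigma$ and $d_x(\sigma_i-\sigma)$ as small as we like on the support of $\theta_i$. Since $\sum\theta_i=1$, the terms of $d\tilde\sigma$ and $\nabla_x^2\tilde\sigma$ involving derivatives of the $\theta_i$ are then as small as we like. So we can arrange that:
\begin{itemize}
\item $\partial_c\tilde\sigma<0$, and $\tilde\sigma$ has the sign of $\sigma$ at the points $(x,f(x)\pm e(x)/2)$;
\item $d_x\tilde\sigma$ is positive on causal vectors, and $d_x\tilde\sigma(W)\ge1/2$;
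\item $|\nabla_x^2\tilde\sigma|_{\hat h}$ is bounded by a constant depending only on $n$.
\end{itemize}
The equation $\tilde\sigma(x,\tau(x))=0$ defines a temporal function $\tau$ on $U$. It satisfies $|\tau-f|<e$, and its level sets have uniformly bounded curvature for $\hat h$.

Set $\tau=f_0$ on $R_0(g)$. This extension is continuous at points of $Z$, where $f=f_0$. It is continuous at points of $V(g)$ because $|f-f_0|\le d(\cdot,V(g))$ by Lemma \ref{scale}. By Lemma \ref{gluing}, $\tau$ is causal. This proves (1).

\smallskip
\noindent\textbf{Third step:} The level sets at points of $Z$.

The restriction of $\tau$ to $N$ is admissible, so it increases along timelike curves. If $x\in Z$ and $c=\tau(x)$, then
\[x\in B_1^+(\gamma_x(-1))\subset\{\tau\ge c\},\qquad x\in B_1^-(\gamma_x(1))\subset\{\tau\le c\}.\]
So the level set is touched at $x$ from both sides by balls of radius $1/2$. With the second step, every level set has two-sided supports of uniformly bounded curvature at all its points in $N$. This proves (2).

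The last sentence of the theorem follows from point (2) of Theorem \ref{all_classes}, and from the fact that causal functions are constant on classes.
\end{proof}

\section{Spacetimes with a prescribed threshold of regularity}\label{sec:examples}

We will force every causal function to satisfy a functional equation that has no non constant solution above the regularity $C^r$.

\begin{lemme}\label{homeos}
For every index $r$, there are increasing homeomorphisms $\p_0,\p_1$ of $\R$, with $\p_i(c+1)=\p_i(c)+1$, such that:
\begin{enumerate}
\item For every smooth $\chi:\R\to[0,1]$, the function $f(t,y)$ defined by $t=(1-\chi(y))\p_0(f)+\chi(y)\p_1(f)$ is of class $C^r$.
\item If $F_0,F_1$ are of class $C^s$ with $s>r$, and $F_0\circ\p_0=F_1\circ\p_1$, then they are constant.
\end{enumerate}
\end{lemme}

\begin{proof}
If $r=\infty$, take the identity twice.

Assume that $1^-\le r<\infty$. In the Banach space of $1$-periodic $C^r$ functions, those that are $C^s$ on a given compact interval, for a given $s>r$, form a proper subspace that is the continuous image of a Banach space. This subspace is meagre. By Baire's Theorem, there is a periodic $C^r$ function $b$, with Lipschitz constant at most $1/2$, that is $C^s$ on no interval and for no $s>r$. Take $\p_0=\mathrm{id}$ and $\p_1=\mathrm{id}+b$. Point (1) is the implicit function theorem. In (2) we have $s\ge1$, and if $F_1'$ did not vanish identically, then $\p_1=F_1^{-1}\circ F_0$ would be $C^s$ on some interval.

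Assume that $r\in[0,1[$. Set $a_j=4^{-j/r}$ if $r>0$, and $a_j=4^{-j^2}$ if $r=0$, so that $a_0=1$ and $a_{j+1}\le a_j/4$. We define the increments of $\p_i$ on the intervals $[m4^{-j},(m+1)4^{-j}]$ by induction on $j$, starting with $\p_i(m)=m$. Among the four children of an interval of generation $j$, the two with $m\equiv i \pmod 2$ get the increment $a_{j+1}$, and the other two share the rest equally.

All increments of generation $j$ lie in $[a_j,2^{-j}]$, so $\p_i$ extends to a homeomorphism. If $r>0$, then $\p_i(c')-\p_i(c)\ge((c'-c)/8)^{1/r}$ for $0\le c'-c\le1$, which gives (1). For $r=0$, point (1) is clear.

For (2), we can assume that $s<1$. Each interval of generation $j\ge1$ has increment $a_j$ for $\p_0$ or for $\p_1$. So the increment of $F_0\circ\p_0=F_1\circ\p_1$ between two given $4$-adic rationals is $O(4^ja_j^s)$, which tends to $0$.
\end{proof}

For $r=0$, a faster decay of $a_j$ excludes any prescribed modulus of continuity. So no modulus of continuity can be required in Theorem \ref{main}.

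\begin{proof}[Proof of Theorem \ref{hierarchy} for $n\ge3$]
We use coordinates $(t,x,y,z)$ on $M=\R^3\times\R^{n-3}$.

\smallskip
\noindent\textbf{First step:} The metric.

Let $\chi(y)$ be smooth, equal to $0$ for $y\le1/3$ and to $1$ for $y\ge2/3$, with $0<\chi<1$ in between. Set $u_c(y)=(1-\chi(y))\p_0(c)+\chi(y)\p_1(c)$. The $C^r$ function $f$ of Lemma \ref{homeos} has level sets $\{t=u_c(y)\}$.

Their slope $P(t,y)=u'_{f(t,y)}(y)$ is continuous and bounded, and it vanishes unless $1/3<y<2/3$. In this strip, it is Lipschitz in $t$ with constant $|\chi'|/\min(\chi,1-\chi)$. So the functions $u_c$ are the only solutions of $dt/dy=P$.

Let $\rho(x)=1/(1+x^2)$. Choose a smooth function $A(t,x,y)$ with $|A-P|<\rho$, vanishing unless $1/4<y<3/4$. Choose a smooth function $\beta(y,z)\in[-1,1]$ that vanishes for $1/4\le y\le3/4$, equals $1$ exactly at $(0,0)$, and equals $-1$ exactly at $(1,0)$. Set
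\[\omega=dt-A\,dy+\beta\,dx,\qquad g=-\omega^2+dx^2+\rho^2dy^2+|dz|^2,\]
with $\partial_t$ future directed. Let $Z_i=\{y=i,\ z=0\}$ and $Z=Z_0\cup Z_1$.

\smallskip
\noindent\textbf{Second step:} $R_r(g)\subset Z$.

For a causal vector $v$, we have
\[(dt-P\,dy)(v)\ge\Big(1-|\beta|-\frac{|A-P|}{\rho}\Big)\omega(v).\]
The right hand side is non negative, and positive outside $Z$. Near a point outside $Z$ where $f=c$, the function $t-u_c(y)$ is therefore temporal, and it has the sign of $f-c$. Hence $f$ increases along causal curves in $M\setminus Z$. Near $Z$, $f$ is an increasing function of $t$, and $dt\ge0$ on causal vectors. So $f$ is causal and strict outside $Z$, which gives $R_r(g)\subset Z$.

A closed causal curve must lie in $Z$, with $t$ constant. The coordinate $x$ is monotone along such a curve, so the spacetime is causal.

\smallskip
\noindent\textbf{Third step:} The functional equation.

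Let $F$ be any causal function. The vector $\partial_x$ is null and future directed on $Z_0$, and so is $-\partial_x$ on $Z_1$. Starting from $(\p_0(c),x,0,0)$, follow $\partial_x$ up to a large abscissa $X$. Then cross to $Z_1$ along the null curve $dt/dy=A+\rho$, with $x=X$ and $z=0$. Finally, follow $-\partial_x$ to a point $(t_X,x',1,0)$.

As $X\to\infty$, the crossing curves are equi-Lipschitz, and their limits solve $dt/dy=P$. So $t_X\to\p_1(c)$, and
\[F(\p_0(c),x,0,0)\le F(\p_1(c),x',1,0)\qquad\text{for all }c,x,x'.\]
Crossing back at the abscissa $-X$, along $dt/dy=A-\rho$, gives the opposite inequality. Hence $Z\subset R_0(g)$. The restriction of $F$ to $Z_i$ is a function $F_i(t)$, and $F_0\circ\p_0=F_1\circ\p_1$.

Since $A$, $\beta$ and $\rho$ are bounded, each compact smooth path in the $(x,y,z)$-space lifts to a causal curve with a prescribed initial or final point. So every point lies both in the future and in the past of $Z_0$, and $F$ is constant as soon as $F_0$ is. By Lemma \ref{homeos}, this happens if $F$ is $C^s$ with $s>r$. It also happens if $F$ is locally constant near $R_0(g)$, so $R(g)=M$ by Proposition \ref{Rg}.
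\end{proof}

\begin{proof}[Proof of Theorem \ref{hierarchy} for $n=2$]
Take two copies $P_0,P_1$ of the plane with the metric $-du\,dv$ and future cone $\{du\ge0,\ dv\ge0\}$. Set $f=\p_i^{-1}(u)$ on $P_i$; this is a $C^r$ function. Let $(i_j,c_j,i'_j,c'_j)_{j\ge1}$ list infinitely many times each quadruple with $i,i'\in\{0,1\}$ and rational numbers $c<c'$. For each $j$, remove the null segments
\[\{f=c_j,\ 2j\le v\le2j+1\}\subset P_{i_j},\qquad\{f=c'_j,\ -2j-1\le v\le-2j\}\subset P_{i'_j}.\]
Take a rectangle $\{0\le u\le1,\ 0<v<1\}$. Glue its side $u=0$ to the past side of the first slit, and its side $u=1$ to the future side of the second slit, by translations. We obtain a connected flat spacetime $M$.

Since $c_j<c'_j$, we can extend $f$ across each rectangle as a non decreasing $C^r$ function $H(u)$, which is smooth with $H'>0$ near $u=1/2$. In one rectangle, add $v\,b(u)$, where $b\ge0$ is a small bump at $1/2$. The result is a $C^r$ causal function that is temporal somewhere, so $R_r(g)\ne M$.

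Let $p,q$ be points of the slit planes such that $f(p)<f(q)$ and both values are irrational. There is a causal curve from $p$ to $q$: follow $\partial_v$ up to $v=2j+1/2$ for a suitable large $j$, follow $\partial_u$ through the $j$-th rectangle up to the level $f(q)$, then follow $\partial_v$ again. By continuity, every causal function $F$ is a function of $f$ on the slit planes, which therefore lie in $R_0(g)$.

The restrictions $F_i$ of $F$ to the lines $\{v=0\}\subset P_i$ satisfy $F_0\circ\p_0=F_1\circ\p_1$. If they are constant, then so is $F$, because each point of a rectangle lies on a causal curve between two points of the planes. We conclude as in the previous proof.
\end{proof}

The last example is a Lorentzian form of the pendulum, which plays the same role for subsolutions in \cite{Be}.

\begin{proof}[Proof of Proposition \ref{not_C2}]
On $\R\times\R/\Z\times\R/\pi\Z\times\R^{n-3}$, with coordinates $(t,\theta,x,z)$, consider
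\[g=-2\,d\theta\Big(dt+\frac2\pi dx\Big)+\sin^2x\,d\theta^2+dx^2+|dz|^2,\]
where the null field $\partial_t$ is future directed. The function
\[f=t+\frac2\pi x-\int_0^x|\sin\xi|\,d\xi\]
is well defined and $C^{1,1}$. A causal vector is a positive multiple either of $\partial_t$ or of a vector with $\dot\theta=1$, and in the latter case $\dot f\ge\frac12(\dot x-|\sin x|)^2$. So $df$ is non zero and non negative on causal vectors. Hence $f$ is a semi-time function, and $V(g)=\emptyset$.

Each torus $\{f=c,\ z=0\}$ is foliated by the null curves $\dot\theta=1$, $\dot x=|\sin x|$. The leaf $x=0$ is closed, and all other leaves spiral towards it in both time directions. So every causal function is constant on this torus.

Let $S$ be the level set of a semi-time function that contains the torus. If $S$ were a $C^2$ hypersurface, it would be transverse to $\{z=0\}$, because $S$ has no timelike tangent vector while $\{z=0\}$ has some. The torus would then be a $C^2$ surface. But it is the graph of $t=c-\frac2\pi x+\int_0^x|\sin\xi|\,d\xi$, which is $C^1$ and not $C^2$ at $x=0$.
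\end{proof}

\end{document}
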